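\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\B}{\mathbf B}
\newcommand{\bp}{\mathbf p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cz}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}

\begin{document}

\title{Dual canonical bases and theta bases of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum group of type ADE has two known bar-invariant, braid-invariant bases with positive structure constants: the dual (double) canonical basis, and Shen's basis built from cluster theta functions. We prove that they differ in every type. Shen's basis factors over the center, and the dual canonical basis is obtained from it by changing the central factors if and only if the Lie algebra is $\mathfrak{sl}_2$. We also construct, in every type, uncountably many bases with the three properties above.
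\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lusztig's canonical basis \cite{Lus90} lives on one half $\U^+$ of a quantum group. Bases of the whole Drinfeld double $\tU$ came much later. Qin \cite{Qin} obtained one in type ADE from perverse sheaves on cyclic quiver varieties. Berenstein and Greenstein \cite{BG17} defined another by gluing the dual canonical bases of $\U^\pm$. Lu and Pan \cite{LP} proved that these two constructions give the same basis $\B$, the \emph{dual canonical basis}. It is bar-invariant, it is permuted by the braid group, and its structure constants lie in $\N[v^{\pm\frac12}]$.

A different route goes through cluster theory. Schrader--Shapiro \cite{SS19}, Ip \cite{Ip18} and Goncharov--Shen \cite{GS19} embedded $\tU$ in a quantum cluster Poisson algebra attached to a punctured disk. Shen \cite{Sh22} identified the image with the invariants of a Weyl group action. He used the theta functions of \cite{GHKK,DM21} to define a basis $\Theta$ of $\tU$ with the same three properties. The introduction of \cite{LP} asks how $\B$ and $\Theta$ are related in higher rank, and states that they agree for $\mathfrak{sl}_2$.

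We show that they never agree. We separate them by the Frobenius congruence $\vartheta_g^p\equiv\vartheta_{pg}\pmod p$ for classical theta functions, which was conjectured by Fock and Goncharov \cite{FG09} and proved by Mandel \cite{Man21}. Throughout, $\fg$ is simple and simply laced, and bases are compared up to factors $\pm v^{k/2}$.

\begin{mainthm}[Theorem~\ref{thm:differ}]
For every $\fg$, the bases $\B$ and $\Theta$ are different, and no algebra automorphism of $\tU$ carries one to the other.
\end{mainthm}

In particular the statement for $\mathfrak{sl}_2$ in \cite{LP} needs a correction: there $\B$ involves Chebyshev polynomials of the second kind and $\Theta$ those of the first kind. This discrepancy lies in the center, and one may ask whether it is the only one. We prove that each element of $\Theta$ is a product $m_\lambda h$ of a Weyl orbit sum $m_\lambda$ and an element $h$ of a fixed set $\cH$. Replacing the $m_\lambda$ by another unitriangular basis $\bp$ of the ring of characters gives a new basis $\Theta(\bp)$ of $\tU$.

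\begin{mainthm}[Theorems~\ref{thm:higher} and \ref{thm:rank1}]
We have $\B=\Theta(\bp)$ for some $\bp$ if and only if $\fg=\mathfrak{sl}_2$. In that case $\bp$ consists of the Weyl characters.
\end{mainthm}

The same construction shows that the properties shared by $\B$ and $\Theta$ are far from determining a basis.

\begin{mainthm}[Theorem~\ref{thm:many}]
For every $\fg$, the algebra $\tU$ has uncountably many bar-invariant, braid-invariant bases with structure constants in $\N[v^{\pm\frac12}]$.
\end{mainthm}

There are close precedents for the first two theorems. For cluster algebras of surfaces, the two kinds of Chebyshev polynomials give the bracelet and band bases \cite{Th14}. The former is the theta basis \cite{MQ23}, and the latter is an analogue of the dual canonical basis \cite{QS26}. Baumann \cite{Ba12} showed that the canonical basis of $\U^+$ is in general not compatible with the quantum Frobenius morphism.

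These theorems settle whether $\B$ and $\Theta$ coincide, but they fall short of a full comparison. We do not prove that the transition matrix from $\B$ to $\Theta$ is nonnegative in higher rank, nor that $\B$ contains the cluster monomials lying in $\tU$.

Section~\ref{sec:QG} recalls the quantum group and the part of $\B$ that we need. Section~\ref{sec:theta} recalls Shen's basis and factors it over the center. Section~\ref{sec:compare} compares the two bases, and Section~\ref{sec:sl2} treats $\tU_v(\mathfrak{sl}_2)$.

\section{Quantum groups}\label{sec:QG}

Let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix of $\fg$, and let $W$ be its Weyl group. Write $Q\subset P$ for the root and weight lattices, and $P^+$ for the dominant weights. Put $\cz=\Z[v^{\pm\frac12}]$. A \emph{unit} will always mean an element $\pm v^{k/2}$.

We use the conventions of \cite{BG17,LP}. The $\Q(v^{\frac12})$-algebra $\hU$ is generated by $E_i,F_i$ and commuting elements $K_i,K_i'$ ($i\in\I$), subject to the quantum Serre relations and
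\begin{gather*}
[E_i,F_j]=\delta_{ij}(v^{-1}-v)(K_i-K_i'),\\
K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,\\
K_i'E_j=v^{-c_{ij}}E_jK_i',\qquad K_i'F_j=v^{c_{ij}}F_jK_i'.
\end{gather*}
Inverting the $K_i,K_i'$ gives $\tU$. The elements $K_iK_i'$ are central, and $\U=\tU/(K_iK_i'-1\mid i\in\I)$ is the usual quantum group. The bar involution is the anti-involution that fixes the generators and inverts $v^{\frac12}$. If $K$ is a monomial in the $K_i^{\pm1},(K_i')^{\pm1}$ and $x$ is a bar-invariant weight vector, $K\diamond x$ denotes the bar-invariant element of $v^{\frac12\Z}Kx$.

The rank one Casimir element
\[
C_i=E_iF_i-v^{-1}K_i-vK_i'
\]
commutes with $E_i,F_i,K_i,K_i'$. Define $C_i^{(0)}=1$, $C_i^{(1)}=C_i$ and
\begin{equation}\label{eq:cheb}
C_i\,C_i^{(m)}=C_i^{(m+1)}+K_iK_i'\,C_i^{(m-1)}\qquad(m\ge1).
\end{equation}
For $\fg=\mathfrak{sl}_2$ we drop the index $i$. By \cite[\S4.1]{BG17} and \cite[\S5]{LP}, the dual canonical basis is then
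\begin{equation}\label{eq:Bsl2}
\B=\{(K^b(K')^c\diamond X)\,C^{(m)}\mid b,c\in\Z,\ m\in\N,\ X\in\{E^a,F^a\},\ a\in\N\}.
\end{equation}

\begin{lemma}\label{lem:levi}
For any $\fg$, the elements $(K_iK_i')^jC_i^{(m)}$ with $j,m\in\N$ belong to $\B$.
\end{lemma}

\begin{proof}
Grade $\hU$ by $\N^\I\times\N^\I$, with $\deg E_i=(\alpha_i,0)$, $\deg F_i=(0,\alpha_i)$ and $\deg K_i=\deg K_i'=(\alpha_i,\alpha_i)$. In each degree, the double canonical basis is characterized by bar invariance and two triangularity conditions \cite[Main Theorems 1.3 and 1.5]{BG17}. These conditions involve only the products $K\diamond(b_-b_+)$ of that degree, where $b_\pm$ lie in the dual canonical bases of $\U^\pm$.

In a degree belonging to $\N\alpha_i\times\N\alpha_i$, the element $K$ is a monomial in $K_i,K_i'$, and $b_-,b_+$ are powers of $F_i,E_i$. The conditions are therefore exactly those for $\mathfrak{sl}_2$. The claim follows from \eqref{eq:Bsl2}, since $\B$ is the double canonical basis by \cite[Theorem A]{LP}.
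\end{proof}

\section{Theta bases of quantum groups}\label{sec:theta}

\subsection{Shen's construction}

Let $G$ be the adjoint group of $\fg$, with opposite Borel subgroups $B_\pm$ and maximal torus $H$. Let $\cP$ be the moduli space of framed $G$-local systems with pinnings on a once-punctured disk with two boundary marked points \cite{GS19}. Concretely,
\[
\cP=\{(b_+,b_-,B)\in B_+\times B_-\times G/B_+\mid M:=b_+b_-^{-1}\in B\}.
\]
Here $M$ is the monodromy around the puncture. The image of $M$ in $B/[B,B]=H$ defines invertible functions $e^\mu$ on $\cP$, for $\mu\in Q$.

Let $\cO$ be the quantum cluster Poisson algebra of $\cP$ over $\cz$. We use the following results from \cite{GS19,Sh22}, which rely on \cite{GHKK,DM21}.
\begin{enumerate}
\item[(S1)] The quantum theta functions $\vartheta_g$ form a bar-invariant $\cz$-basis of $\cO$, containing $1$, with structure constants in $\N[v^{\pm\frac12}]$. At $v^{\frac12}=1$ they become the classical theta functions, which form a basis of $\mathbb C[\cP]$.
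\item[(S2)] The group $W$ acts on $\cO$, quantizing its action on the flag $B$. The braid group acts by changing the boundary data. The two actions commute, and both permute the $\vartheta_g$.
\item[(S3)] The $e^\mu$ lift to central elements of $\cO$ that are Laurent monomials in every cluster chart. They satisfy $w(e^\mu)=e^{w\mu}$ and are fixed by the braid group.
\item[(S4)] There is an isomorphism $\tU\cong\Q(v^{\frac12})\otimes_\cz\cO^W$, compatible with the bar involutions and the braid group actions. It sends each $K_iK_i'$ to a central Laurent monomial.
\end{enumerate}
Translation by the exponent of a central monomial preserves the scattering diagram. So multiplication by a central monomial permutes the $\vartheta_g$, and the group of central monomials acts freely on them.

Shen's basis $\Theta$ consists of the sums of theta functions over the $W$-orbits. It contains the $K_iK_i'$, and the group they generate permutes $\Theta$ freely. The orbits of this group give Shen's basis of $\U$.

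\subsection{Factorization over the center}

The next lemma reflects the description in \cite{GS18} of the Weyl group action on decorated local systems. We give a direct proof.

\begin{lemma}\label{lem:reflection}
For every theta function $\vartheta$ and every $i\in\I$, we have $s_i(\vartheta)\in e^{\Z\alpha_i}\vartheta$.
\end{lemma}

\begin{proof}
By (S2), $s_i(\vartheta)$ is a theta function. Distinct theta functions have distinct classical limits, so we may set $v^{\frac12}=1$.

The variety $\cP$ is the pullback of the Grothendieck--Springer variety $\{(M,B)\mid M\in B\}$ along the smooth map $B_+\times B_-\to G$. Hence $\cP$ is smooth, and so is the map $\cP\to H$. In particular the divisor $D_i=\{e^{\alpha_i}=1\}$ is reduced.

Consider the projective line of flags of type $i$ through $B$. The element $M$ acts on this line and fixes $B$, with multiplier $e^{\pm\alpha_i}$. The reflection $s_i$ replaces $B$ by the other fixed point. The locus where $M$ acts trivially on the line has codimension two in $\cP$. At the remaining points of $D_i$, the action is a nontrivial unipotent transformation, so the two fixed points coincide.

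Thus $s_i$ fixes a dense open subset of $D_i$ pointwise, and
\[
s_i(\vartheta)-\vartheta\in(e^{\alpha_i}-1)\,\mathbb C[\cP].
\]
Multiplication by $e^{\alpha_i}$ permutes the theta basis. So for any element of this ideal, the coefficients along each $e^{\Z\alpha_i}$-orbit of theta functions sum to zero. It follows that $s_i(\vartheta)$ and $\vartheta$ lie in the same orbit.
\end{proof}

By Lemma~\ref{lem:reflection}, there is a unique weight $\lambda(\vartheta)\in P$ such that
\[
s_i(\vartheta)=e^{-\langle\lambda(\vartheta),\alpha_i^\vee\rangle\alpha_i}\,\vartheta\qquad(i\in\I).
\]
It satisfies $\lambda(e^\mu\vartheta)=\lambda(\vartheta)+\mu$ for $\mu\in Q$.

Form the algebra $\cO'=\Z[P]\otimes_{\Z[Q]}\cO$. It is graded by $P/Q$, with degree zero part $\cO$, and $W$ acts on it diagonally. The bar involution and the braid group action extend to $\cO'$, fixing $\Z[P]$. Set
\[
\cH=\{e^{-\lambda(\vartheta)}\vartheta\mid\vartheta\text{ a theta function}\}\subset\cO'.
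\]
For $h=e^{-\lambda(\vartheta)}\vartheta$, let $[h]$ be the coset $\lambda(\vartheta)+Q$. For $\lambda\in P^+$, put $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$.

\begin{proposition}\label{prop:factor}
The set $\cH$ is a $\cz[P]$-basis of $\cO'$. Its elements are $W$-invariant and bar-invariant, and the braid group permutes them. Moreover
\begin{equation}\label{eq:factor}
\Theta=\{m_\lambda h\mid h\in\cH,\ \lambda\in P^+\cap[h]\},
\end{equation}
and for $h,h'\in\cH$ we have
\begin{equation}\label{eq:hh}
hh'\in\sum_{h''\in\cH}\ \sum_{\nu\in P^+}\N[v^{\pm\frac12}]\,m_\nu h''.
\end{equation}
\end{proposition}

\begin{proof}
The element $e^{-\lambda(\vartheta)}\vartheta$ depends only on the $e^Q$-orbit of $\vartheta$. Since $e^Q$ acts freely on the theta functions, $\cH$ is a $\cz[P]$-basis of $\cO'$. The definition of $\lambda(\vartheta)$ says that each $s_i$ fixes this element, and bar invariance is clear. The braid group commutes with $W$ and fixes $e^Q$. So it preserves the function $\lambda$, and permutes $\cH$ preserving the cosets $[h]$.

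The theta functions are the elements $e^\mu h$ with $\mu\in[h]$, and $w(e^\mu h)=e^{w\mu}h$. This gives \eqref{eq:factor}.

Finally, write $hh'=\sum f_{h''}h''$ with $f_{h''}\in\cz[P]$. By (S1), the coefficients of $f_{h''}$ lie in $\N[v^{\pm\frac12}]$. Each $f_{h''}$ is $W$-invariant, because $h$, $h'$ and all the $h''$ are. This gives \eqref{eq:hh}.
\end{proof}

\subsection{Changing the central factors}

For $\mu,\lambda\in P^+$, write $\mu<\lambda$ if $\lambda-\mu$ is a nonempty sum of positive roots. A \emph{unitriangular basis} of $\Z[P]^W$ is a family $\bp=(p_\lambda)_{\lambda\in P^+}$ with
\[
p_\lambda\in m_\lambda+\sum_{\mu<\lambda}\Z\, m_\mu .
\]
The orbit sums and the Weyl characters are examples. Define
\[
\Theta(\bp)=\{p_\lambda h\mid h\in\cH,\ \lambda\in P^+\cap[h]\}.
\]
By Proposition~\ref{prop:factor}, this is a $\cz$-basis of $\cO^W$, and hence a basis of $\tU$. Its elements are bar-invariant, and the braid group permutes them.

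\begin{theorem}\label{thm:many}
There are uncountably many distinct bases $\Theta(\bp)$ whose structure constants lie in $\N[v^{\pm\frac12}]$.
\end{theorem}

\begin{proof}
Suppose that
\begin{equation}\label{eq:conditions}
m_\lambda\in\sum_\kappa\N p_\kappa\quad\text{and}\quad p_\mu p_\nu\in\sum_\kappa\N p_\kappa\qquad(\lambda,\mu,\nu\in P^+).
\end{equation}
Then \eqref{eq:hh} shows that $(p_\mu h)(p_\nu h')$ is an $\N[v^{\pm\frac12}]$-combination of elements $p_\kappa h''$. This product has degree zero in $P/Q$, so only terms with $\kappa\in[h'']$ occur. It therefore suffices to find uncountably many $\bp$ that satisfy \eqref{eq:conditions} and give distinct bases.

We construct $p_\lambda$ by induction on the height of $\lambda$, starting from $p_0=1$. There are finitely many pairs of nonzero dominant weights with $\mu+\nu=\lambda$. For each of them $p_\mu$ and $p_\nu$ are already defined, as are the $p_\kappa$ with $\kappa<\lambda$. We can write
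\[
p_\mu p_\nu=m_\lambda+\sum_{\kappa<\lambda}a_{\mu\nu}^\kappa\,p_\kappa,\qquad a_{\mu\nu}^\kappa\in\Z.
\]
Choose $d_\kappa\in\N$ with $d_\kappa+a^\kappa_{\mu\nu}\ge0$ for all these pairs, and put
\[
p_\lambda=m_\lambda-\sum_{\kappa<\lambda}d_\kappa\,p_\kappa .
\]
Then \eqref{eq:conditions} holds for $m_\lambda$ and for all $p_\mu p_\nu$ with $\mu+\nu=\lambda$.

If $\lambda\in P^+\cap Q$ is nonzero, then $0<\lambda$, so there are infinitely many choices for $d_0$. There are infinitely many such $\lambda$. This yields uncountably many families $\bp$ that differ pairwise at some $\lambda\in P^+\cap Q$. Since $1\in\cH$, the element $p_\lambda$ is the unique member of $\Theta(\bp)$ lying in $m_\lambda+\sum_{\mu<\lambda}\Z m_\mu$. So the resulting bases are pairwise distinct.
\end{proof}

\section{Comparison with the dual canonical basis}\label{sec:compare}

\subsection{Frobenius congruences}

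Let $\mathbf S$ be a basis of $\tU$ with structure constants in $\cz$, and let $p$ be a prime. We call $x\in\mathbf S$ \emph{$p$-Frobenius} if exactly one coefficient in the $\mathbf S$-expansion of $x^p$ lies outside the ideal $(p,\,v^{\frac12}-1)$ of $\cz$. This property is unaffected by rescaling $\mathbf S$ by units, and it is preserved by algebra automorphisms.

We use Mandel's theorem \cite[\S4]{Man21}: for every prime $p$, the classical theta functions satisfy
\begin{equation}\label{eq:mandel}
\vartheta_g^{\,p}\equiv\vartheta_{pg}\pmod p .
\end{equation}

\begin{proposition}\label{prop:frob}
Let $p$ be any prime.
\begin{enumerate}
\item Every element of $\Theta$ is $p$-Frobenius.
\item For $m\ge1$, the element $C_i^{(m)}$ of $\B$ is not $p$-Frobenius.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Work in the commutative ring $\cO/(p,v^{\frac12}-1)$. The $p$-th power map is additive and commutes with $W$. By \eqref{eq:mandel}, it induces the injection $\vartheta_g\mapsto\vartheta_{pg}$ on theta functions. So it sends the sum over a $W$-orbit to the sum over a $W$-orbit.

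(2) By Lemma~\ref{lem:levi} and \eqref{eq:cheb}, the $\B$-expansion of $(C_i^{(m)})^p$ is that of $\chi_m^p$ in the characters
\[
\chi_n(t)=\frac{t^{n+1}-t^{-n-1}}{t-t^{-1}},
\]
with $\chi_{pm-2j}$ replaced by $(K_iK_i')^jC_i^{(pm-2j)}$. Modulo $p$ we have $\chi_m(t)^p\equiv\chi_m(t^p)$. Since $p\ge2$,
\[
(t-t^{-1})\chi_m(t^p)=t^{pm+1}-t^{pm-1}+(\text{terms of lower degree}).
\]
So $\chi_{pm}$ and $\chi_{pm-2}$ occur with coefficients $1$ and $-1$ modulo $p$.
\end{proof}

\begin{theorem}\label{thm:differ}
No $\Q(v^{\frac12})$-algebra automorphism of $\tU$ carries $\B$ to $\Theta$, even up to units. Moreover, for each $i\in\I$, at least one of $C_i$ and $C_i^{(2)}$ is not a unit multiple of an element of $\Theta$.
\end{theorem}

\begin{proof}
The first claim is immediate from Proposition~\ref{prop:frob}.

For the second, suppose that both elements are unit multiples of elements of $\Theta$. We know that $K_iK_i'\in\Theta$. The identity $C_i^2=C_i^{(2)}+K_iK_i'$ then exhibits an element of $\Theta$ whose square has two unit coefficients. This contradicts Proposition~\ref{prop:frob}(1) for $p=2$.
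\end{proof}

Both bases descend to $\U$, where the same argument applies to the identity $C_i^2=C_i^{(2)}+1$. So they also differ there.

\subsection{The difference is not central}

\begin{lemma}\label{lem:nofactor}
Assume that $\fg$ has rank at least two, and let $\bp$ be a unitriangular basis. If $C_i^{(m)}$ is a unit multiple of $p_\lambda h\in\Theta(\bp)$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Let $N=|P/Q|$. Then $z=p_\lambda^N$ lies in $\Z[Q]^W$ and is central in $\tU$, while $h^N$ lies in $\cO^W$. Passing to $\U$, we obtain
\[
(C_i^{(m)})^N=z\,y\qquad\text{for some }y\in\U .
\]
Both $C_i^{(m)}$ and $z$ have weight zero. Replacing $y$ by its weight zero component, we may assume that $y$ has weight zero too.

Let $\pi$ be the Harish-Chandra projection from the weight zero subalgebra of $\U$ to $\U^0=\Q(v^{\frac12})[K_j^{\pm1}\mid j\in\I]$. It is an algebra homomorphism. Its restriction to the center is injective, and the image of the center is $W$-invariant after the $\rho$-shift \cite[Chapter 6]{Jan96}. The $\rho$-shift only rescales coefficients, so the Newton polytope of $\pi(z)$ is $W$-stable.

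We have $C_i=F_iE_i-vK_i-v^{-1}K_i'$, and hence $\pi(C_i)=-vK_i-v^{-1}K_i^{-1}$. Therefore $\pi(C_i^{(m)})$ is a nonzero Laurent polynomial in $K_i$ alone. Since $\pi(z)$ divides its $N$-th power, the Newton polytope of $\pi(z)$ lies on a line parallel to $\alpha_i$.

The reflection representation of $W$ is irreducible of dimension at least two. So the only nonempty $W$-stable polytope lying on a line is $\{0\}$. Thus $\pi(z)$ is a scalar, and the image of $z$ in $\U$ is a scalar.

On the other hand, $z\in m_{N\lambda}+\sum_{\mu<N\lambda}\Z m_\mu$. The $m_\mu$ with $\mu\in P^+\cap Q$ belong to $\Theta$. Multiplication by the $W$-invariant elements $K_jK_j'$ preserves the function $\lambda(\cdot)$ on theta functions. So these $m_\mu$ lie in distinct orbits of the group generated by the $K_jK_j'$, and their images in $\U$ are linearly independent. Hence $N\lambda=0$.
\end{proof}

\begin{theorem}\label{thm:higher}
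Assume that $\fg$ has rank at least two. For every unitriangular basis $\bp$ and every $i\in\I$, at least one of $C_i$ and $C_i^{(2)}$ is not a unit multiple of an element of $\Theta(\bp)$. In particular $\B\ne\Theta(\bp)$.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:nofactor}, each of the two elements is a unit multiple of some $p_0h=h$ with $0\in[h]$. Such an $h$ lies in $\Theta$ by \eqref{eq:factor}. This contradicts Theorem~\ref{thm:differ}.
\end{proof}

\section{The two bases of $\tU_v(\mathfrak{sl}_2)$}\label{sec:sl2}

Let $\fg=\mathfrak{sl}_2$, with simple root $\alpha=2\omega$. The quiver of $\cO$ is an oriented $4$-cycle whose vertices $1$ and $3$ are frozen. Write $X^g$ for the bar-invariant monomial with exponent $g=\sum g_k\varepsilon_k\in\Z^4$. The isomorphism (S4) is given by \cite{SS19,Sh22}
\begin{align*}
E&=X^{\varepsilon_1}+X^{\varepsilon_1+\varepsilon_2},& K&=X^{\varepsilon_1+\varepsilon_2+\varepsilon_3},\\
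F&=X^{\varepsilon_3}+X^{\varepsilon_3+\varepsilon_4},& K'&=X^{\varepsilon_1+\varepsilon_3+\varepsilon_4}.
\end{align*}
The monomials $t_-=X^{\varepsilon_1+\varepsilon_3}$ and $t_+=X^{\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4}$ are central, and $W$ interchanges them. They satisfy
\[
C=t_++t_-,\qquad KK'=t_+t_-,\qquad e^\alpha=t_+t_-^{-1}.
\]
It follows from \eqref{eq:cheb} that
\begin{equation}\label{eq:Ct}
C^{(m)}=t_+^m+t_+^{m-1}t_-+\dots+t_-^m .
\end{equation}

The two mutable vertices are not joined, so the scattering diagram consists of its two initial walls. The exponents with $g_1=g_3$ form the lattice spanned by those of $t_+$, $K$ and $K'$. The theta functions are therefore the elements
\[
t_+^n\,y,\qquad n\in\Z,\quad y\in\mathcal Y:=\{K^b(K')^c\diamond E^a,\ K^b(K')^c\diamond F^a\mid a\in\N,\ b,c\in\Z\}.
\]
Each $y\in\mathcal Y$ is $W$-invariant. Put $T_0=1$ and $T_m=t_+^m+t_-^m$ for $m\ge1$. The set $\mathcal Y$ is stable under multiplication by $(t_+t_-)^{\pm1}$, so
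\[
\Theta=\{y\,T_m\mid y\in\mathcal Y,\ m\in\N\}.
\]

\begin{theorem}\label{thm:rank1}
For $\fg=\mathfrak{sl}_2$ we have $\B=\Theta(\bp)$, where $\bp$ is the basis of Weyl characters. The transition from $\B$ to $\Theta$ is
\[
y\,C^{(m)}=\sum_{0\le j\le m/2}(KK')^j\,y\,T_{m-2j}\qquad(y\in\mathcal Y,\ m\in\N).
\]
In particular $\B\cap\Theta=\mathcal Y\cup\mathcal YC$.
\end{theorem}

\begin{proof}
We have $s(t_+^ny)=e^{-n\alpha}t_+^ny$, so $\lambda(t_+^ny)=n\omega$. Every $e^Q$-orbit of theta functions thus contains, for each $m\in\N$ of the appropriate parity, exactly one element $t_+^my$ with $y\in\mathcal Y$. The corresponding member of $\cH$ is $h=e^{-m\omega}t_+^my$. By \eqref{eq:Ct},
\[
(e^{m\omega}+e^{(m-2)\omega}+\dots+e^{-m\omega})\,h=(1+e^{-\alpha}+\dots+e^{-m\alpha})\,t_+^my=y\,C^{(m)}.
\]
Comparison with \eqref{eq:Bsl2} gives $\B=\Theta(\bp)$.

The transition formula follows by pairing the terms of \eqref{eq:Ct}. Its right-hand side has a single term exactly when $m\le1$.
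\end{proof}

\end{document}
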